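\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rainbow}{\stackrel{\mathrm{rbw}}{\longrightarrow}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pro}{\mathbb{P}}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\title{Sharp thresholds for rainbow subgraphs of\\ random and randomly perturbed graphs}
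\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $G \rainbow H$ when no proper edge-colouring of $G$ avoids a rainbow copy of $H$. Earlier work locates the threshold for this anti-Ramsey property in $\Gnp$ at best up to a constant factor. We determine the constant.

Let $H$ be a strictly $2$-balanced graph that has $k$ edges and contains a cycle. We prove that either the threshold is that for the appearance of one fixed graph, or it is sharp and is reached when the number of copies of $H$ is $\beta_k$ times the number of edges. Here $\beta_k$ is the orientability threshold of random $k$-uniform hypergraphs. The second alternative holds for cycles of length at least $7$, for cliques on at least $19$ vertices, and whenever $m_2(H) \ge 19$. We also find the asymptotic minimum number of rainbow copies of $H$ throughout the range $p = \Theta(n^{-1/m_2(H)})$, and the sharp threshold for large rainbow cliques in randomly perturbed graphs of density $1/2$, or of any other Tur\'an density.
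\end{abstract}

\section{Introduction}

An edge-colouring is \emph{proper} if each colour class is a matching, and a subgraph is \emph{rainbow} if no colour is repeated on it. The notation $G \rainbow H$ means that $G$ contains a rainbow copy of $H$ however its edges are properly coloured. We study this \emph{anti-Ramsey} property in two models. The first is the binomial random graph $\Gnp$. The second is the \emph{randomly perturbed} graph $S \cup \Gnp$, whose \emph{seed} $S$ lies in the family $\sG_{d,n}$ of $n$-vertex graphs with at least $d\binom n2$ edges. Perturbed graphs go back to Bohman, Frieze and Martin~\cite{BFM}, and the study of their Ramsey properties to Krivelevich, Sudakov and Tetali~\cite{KST}.

A function $\hat p$ is a \emph{threshold} for an increasing property if the property holds asymptotically almost surely (a.a.s.) for $p = \omega(\hat p)$ and fails a.a.s.\ for $p = o(\hat p)$. It is a \emph{sharp threshold} if, for each fixed $\eps>0$, the same is true for $p \ge (1+\eps)\hat p$ and $p \le (1-\eps)\hat p$, respectively. For $\sG_{d,n} \cup \Gnp$, the property must hold for all sequences of seeds above the threshold and fail for some sequence below it. Put
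\[
 m(H) := \max_{J \subseteq H,\ v(J) \ge 1} \frac{e(J)}{v(J)}
 \qquad\text{and}\qquad
 m_2(H) := \max_{J \subseteq H,\ v(J) \ge 3} \frac{e(J)-1}{v(J)-2}.
\]
The graph $H$ is \emph{strictly $2$-balanced} if only $J=H$ attains the second maximum. Cycles, cliques and almost all graphs are of this kind.

The anti-Ramsey problem for random graphs originates with R\"odl and Tuza~\cite{RT}. Kohayakawa, Konstadinidis and Mota~\cite{KKM14} showed that $\Gnp \rainbow H$ holds a.a.s.\ once $p \ge Cn^{-1/m_2(H)}$, for a large constant $C$. Nenadov, Person, \v Skori\'c and Steger~\cite{NPSS} showed that it fails a.a.s.\ for $p \le cn^{-1/m_2(H)}$, for a small constant $c$, when $H$ is a cycle of length at least $7$ or a clique on at least $19$ vertices. Shorter cycles and smaller cliques were treated in~\cite{BCMP,KMPS}, and infinite families with lower thresholds were found in~\cite{AMMMMM,KKM18}.

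Call $B$ an \emph{obstruction} for $H$ if $B \rainbow H$ and $m(B) \le m_2(H)$. An obstruction appears with probability bounded away from zero at $p = cn^{-1/m_2(H)}$ for every $c>0$, so a $0$-statement at such a density is possible only if there is none. Behague, Hancock, Hyde, Letzter and Morrison~\cite{BHHLM}, building on~\cite{NPSS}, proved the converse for strictly $2$-balanced $H$ and sufficiently small $c$. Kuperwasser~\cite{Kup} then showed that there are no obstructions when $m_2(H) \ge 19$.

In the perturbed model, Aigner-Horev, Danon, Hefetz and Letzter~\cite{large} proved that for $0<d \le 1/2$ and $\ell \ge 9$ the threshold for $\sG_{d,n} \cup \Gnp \rainbow K_\ell$ is $n^{-1/m_2(K_{\lceil \ell/2\rceil})}$. In~\cite{small} they dealt with $4 \le \ell \le 8$, where small gadgets lead to different exponents.

None of these results says whether the threshold is sharp, or where it lies within a constant factor. For monochromatic subgraphs, sharpness was proved for triangles by Friedgut, R\"odl, Ruci\'nski and Tetali~\cite{FRRT}, and for wider classes in~\cite{FKSS,SS}. Those proofs rest on Friedgut's criterion~\cite{Friedgut}, which does not reveal the location. We know of no earlier Ramsey-type property, for edge-colourings of $\Gnp$ and a fixed graph containing a cycle, whose sharp threshold has been computed.

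\subsection{Our results}

For $k \ge 3$ and $\beta>0$ define
\[
 \beta_k := \min_{\xi>0} \frac{1-(1+\xi)e^{-\xi}}{(1-e^{-\xi})^k}
 \qquad\text{and}\qquad
 f_k(\beta) := \max_{\xi \ge 0} \Big( \beta(1-e^{-\xi})^k - 1 + (1+\xi)e^{-\xi} \Big).
\]
Thus $f_k(\beta) = 0$ for $\beta \le \beta_k$ and $f_k(\beta)>0$ for $\beta>\beta_k$. The number $\beta_k$ is the critical ratio of hyperedges to vertices below which the hyperedges of a random $k$-uniform hypergraph have distinct representatives. It is known as the \emph{orientability}, or \emph{cuckoo hashing}, threshold~\cite{DGMMPR,FP,FM}. For a graph $H$ with $k$ edges and $\aut(H)$ automorphisms, let
\[
 c_H := \left( \frac{\beta_k \aut(H)}{2} \right)^{1/(k-1)}.
\]
If $H$ is strictly $2$-balanced and $p = c_Hn^{-1/m_2(H)}$, then the expected number of copies of $H$ is asymptotic to $\beta_k$ times the expected number of edges.

\begin{theorem}\label{thm:main}
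Let $H$ be a strictly $2$-balanced graph containing a cycle, and let $c>0$ be fixed.
\begin{enumerate}
\item If $c>c_H$ and $p \ge cn^{-1/m_2(H)}$, then a.a.s.\ $\Gnp \rainbow H$.
\item If $c<c_H$, then there is a constant $L$ such that the following holds for $p \le cn^{-1/m_2(H)}$. Asymptotically almost surely, either $\Gnp$ has a proper colouring with no rainbow $H$, or it has a subgraph $B$ on at most $L$ vertices with $B \rainbow H$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $H$ be a strictly $2$-balanced graph containing a cycle. If $H$ has no obstruction, then $c_Hn^{-1/m_2(H)}$ is a sharp threshold for $\Gnp \rainbow H$. Otherwise, some obstruction $B$ minimises $m(B)$, the threshold is $n^{-1/m(B)}$, and it is not sharp.
\end{corollary}

By~\cite{Kup,NPSS}, the first alternative applies to the graphs in Table~\ref{table}, and so to almost all graphs. For example, the sharp threshold for a rainbow $C_7$ is $(1.38\ldots)\,n^{-5/6}$.

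The exponent $1/m_2(H)$ is usually explained by viewing copies of $H$ as constraints and edges as degrees of freedom (see, e.g.,~\cite{Kup}). Our next result makes this exact: in effect, each edge can be used to spoil one copy and no more.

\begin{theorem}\label{thm:count}
Let $H \ne K_3$ be a strictly $2$-balanced graph that has $k$ edges and contains a cycle. Let $p = cn^{-1/m_2(H)}$ with $c>0$ fixed, and put $\beta := 2c^{k-1}/\aut(H)$. Then a.a.s.\ the minimum number of rainbow copies of $H$ over all proper colourings of $\Gnp$ is
$\big(f_k(\beta)+o(1)\big)\binom n2 p$.
\end{theorem}

From this we obtain sharp thresholds in the perturbed model. The case $s=2$ refines the main result of~\cite{large} at $d=1/2$, for $\ell \ge 37$.

\begin{theorem}\label{thm:perturbed}
Let $s \ge 2$ and $\ell$ be integers such that $r := \lceil \ell/s \rceil \ge \max\{19,s+1\}$, and let $d = 1-1/s$. Then $c_{K_r}(n/s)^{-2/(r+1)}$ is a sharp threshold for $\sG_{d,n} \cup \Gnp \rainbow K_\ell$.
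\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
host & $H$ & order found in & sharp threshold \\
\hline\hline
$\Gnp$ & $C_k$, $k \ge 7$ & \cite{NPSS} & $(k\beta_k)^{1/(k-1)}\,n^{-(k-2)/(k-1)}$ \\
\hline
$\Gnp$ & $K_r$, $r \ge 19$ & \cite{NPSS} & $(r!\,\beta_k/2)^{1/(k-1)}\,n^{-2/(r+1)}$ \\
\hline
$\Gnp$ & strictly $2$-balanced, $m_2 \ge 19$ & \cite{Kup} & $c_H\,n^{-1/m_2(H)}$ \\
\hline
$\sG_{1/2,n} \cup \Gnp$ & $K_{2r-1}$ or $K_{2r}$, $r \ge 19$ & \cite{large} & $c_{K_r}\,(n/2)^{-2/(r+1)}$ \\
\hline
\end{tabular}
\caption{Sharp thresholds given by our results. In the second row $k = \binom r2$.}
\label{table}
\end{table}

We do not classify the graphs that have obstructions. We also leave open the constant for graphs that are not strictly $2$-balanced, and for seed densities other than $1-1/s$.

Section~\ref{sec:prelims} sets up our tools. Theorems~\ref{thm:main} and~\ref{thm:count} and Corollary~\ref{cor:sharp} are proved in Section~\ref{sec:H}, and Theorem~\ref{thm:perturbed} in Section~\ref{sec:perturbed}. The supporting estimates for $\Gnp$ are proved in Appendix~\ref{sec:app}.

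\section{Preliminaries}\label{sec:prelims}

From now on $H$ is strictly $2$-balanced and contains a cycle. We write $h := v(H)$, $k := e(H)$ and $\alpha := 1/m_2(H)<1$. A \emph{copy} is a copy of $H$ unless another graph is named, and two edges are \emph{disjoint} if they have no common vertex. Unless we say otherwise, $c>0$ is fixed, $p = cn^{-\alpha}$, $G \sim \Gnp$, and
\[
 N := \binom n2 p, \qquad \beta := \frac{2c^{k-1}}{\aut(H)}, \qquad \lambda := k\beta, \qquad w := \big\lceil \sqrt{\log n}\,\big\rceil.
\]
Note that $\beta<\beta_k$ if and only if $c<c_H$. Implicit constants depend only on $H$ and $c$.

The \emph{incidence graph} $\cI(G)$ has a node for each copy in $G$ and a node for each edge of $G$, and it joins each copy to its $k$ edges. We write $\deg(a)$ for the number of copies containing the edge $a$. For a family $\cS$ of copies, $E(\cS)$ is the edge set of their union.

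\subsection{Clusters of copies}

For a graph $J$, let
\[
 \rho(J) := v(J)-2-\alpha(e(J)-1) \qquad\text{and}\qquad \mu_J := n^{v(J)-2}p^{e(J)-1} = \Theta(n^{\rho(J)}).
\]
We have $\rho(K_2) = \rho(H) = 0$, and $\rho(J)>0$ for every other subgraph $J$ of $H$ with an edge. Moreover,
\begin{equation}\label{eq:modular}
 \rho(J_1 \cup J_2) = \rho(J_1)+\rho(J_2)-\rho(J_1 \cap J_2),
\end{equation}
where $J_1 \cap J_2$ consists of the common vertices and the common edges. A graph with at most one vertex has $\rho<0$, so~\eqref{eq:modular} shows that $H$ is $2$-connected. If $H \ne K_3$, then $\rho(H-x)>0$ shows that each vertex $x$ has degree larger than $m_2(H)$. In particular, $\delta(H) \ge 3$ if $H$ properly contains a triangle. We call the graphs $K_3$, $K_4$ and $K_{2,t}$ with $t \ge 2$ \emph{special}.

\begin{observation}\label{obs:H}
If $H \ne K_3$, then each edge of $H$ is disjoint from another edge. If $H$ is not special, then each edge is disjoint from two other edges, and for each vertex $x$ the graph $H-x$ has at least three edges, two of which are disjoint.
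\end{observation}

\begin{proof}
If $h=4$, then $H$ is $C_4$ or $K_4$. Let $h \ge 5$. If an edge $xy$ is disjoint from at most one edge, then some vertex has neighbourhood $\{x,y\}$, which contradicts the remark on triangles. Next, $H-x$ is connected, so it suffices to find two disjoint edges in it. If there are none, then $H-x$ is a star, say with centre $y$. Its leaves have degree $2$ in $H$ and are adjacent to $x$. Hence $xy \notin E(H)$, and $H$ is some $K_{2,t}$.
\end{proof}

Let $\cQ$ be the finite family consisting of the proper subgraphs of $H$ that have an edge, together with the graphs $(F_1 \cup F_2)-g$, where $F_1$ and $F_2$ are copies with $F_1 \cap F_2$ equal to the single edge $g$. There is a constant $0<\kappa<1$ such that
\begin{equation}\label{eq:kappa}
 \rho(J) \ge \kappa \quad\text{whenever } J \subseteq Q \in \cQ,\ e(J) \ge 1 \text{ and } v(J) \ge 3.
\end{equation}
Only the graphs $(F_1 \cup F_2)-g$ need checking. Put $J_i := J \cap F_i$. If $J$ contains both ends of $g$, then $\rho(J) = \rho(J_1+g)+\rho(J_2+g)+\alpha>0$. Otherwise $J_1$ and $J_2$ share at most one vertex, and~\eqref{eq:modular} applies (if one of them has no edges, it only adds isolated vertices). Taking $J$ to be a path with two edges gives $np = \Omega(n^\kappa)$.

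Suppose that a copy $F$ is added to a graph $U$ with which it shares an edge. This step is \emph{clean} if $F \cap U \cong K_2$, \emph{idle} if $F \subseteq U$, and \emph{costly} otherwise. By~\eqref{eq:modular}, clean and idle steps preserve $\rho$, and costly steps decrease it by at least $\kappa$.

\begin{observation}\label{obs:clean}
If $F$ is added cleanly to $U$, then $F$ is the only copy in $U \cup F$ that is not in $U$.
\end{observation}

\begin{proof}
Let $a = F \cap U$, and let $F' \ne F$ be another such copy. Then $F'$ has an edge in $U$. Adding first $F'$ and then $F$ to $U$ gives $U \cup F$, so neither step is costly. The first is not idle, so it is clean. The second is not clean, as $F'$ has an edge in $F-a$, so it is idle. Thus $F' \supseteq F-a$, and in particular $F'$ contains both ends of $a$. It follows that $F' \cap U = a$, and so $F' = F$.
\end{proof}

A \emph{cluster} is a family of copies that can be ordered so that each member after the first shares an edge with an earlier one. Its union has $\rho \le 0$, and the cluster is \emph{tree-like} if equality holds. By Observation~\ref{obs:clean}, in a tree-like cluster every step of every such ordering is clean, the union contains no further copies, and the incidence graph is a tree.

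A copy in $G$ is \emph{bad} if it belongs to a cluster with at most $w$ members that is not tree-like, and \emph{good} otherwise. It is \emph{tangled} if it shares at least two edges with some other copy in $G$.

\begin{observation}\label{obs:path}
Let $a_0,F_1,a_1,\dots,F_t,a_t$ be a path in $\cI(G)$ with $t \le w$. If for some $i$ the copy $F_i$ is good and the edges $a_{i-1}$ and $a_i$ are disjoint, then $a_0$ and $a_t$ are disjoint.
\end{observation}

\begin{proof}
Add the copies in the order $F_i,\dots,F_t,F_{i-1},\dots,F_1$. All steps are clean. Hence each vertex of $a_t$ lies in $a_i$ or is introduced by some $F_j$ with $j>i$, while each vertex of $a_0$ lies in $a_{i-1}$ or is introduced by some $F_j$ with $j<i$.
\end{proof}

\subsection{Properties of $\Gnp$}

The two lemmas of this subsection are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:props}
We have $\Ex \sum_{a \in E(G)} \deg(a)^2 = O(N)$. There is an integer $\tau = \tau(H)$ such that, for any fixed $A>1$ and any $\delta = o(1)$, a.a.s.\ $G$ has the following properties.
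\begin{enumerate}[label=\bf(P\arabic*), ref=\rm(P\arabic*)]
\item\label{P:ext} Each edge lies in $O(\mu_Q)$ copies of each $Q \in \cQ$, and in $(\log n)^{O(1)}$ copies of $H$.
\item\label{P:mix} For each $Q \in \cQ$ and $Y \subseteq E(G)$, the number of copies of $Q$ containing two disjoint edges of $Y$ is $O\big((|Y|/N)^{1/\tau}\,|Y|\,\mu_Q\big)$.
\item\label{P:edges} Each set $X$ of vertices spans $O(|X|^2p+|X|\log n)$ edges.
\item\label{P:bad} There are $o(N)$ bad copies.
\item\label{P:tangled} Each cluster with $s$ members has $O(1+s/w)$ tangled members.
\item\label{P:deg} $\sum_{a \in E(G)} \deg(a)A^{\deg(a)} \le N/\delta$.
\end{enumerate}
\end{lemma}

A matching has fewer than $n$ edges, and $n = o(N)$. Summing~\ref{P:mix} over the parts of a partition therefore gives the following, when $e(G) \le 2N$.
\begin{equation}\label{eq:matchings}
\begin{minipage}{0.85\textwidth}
If $E(G)$ is partitioned into matchings, then only $o(N\mu_Q)$ copies of $Q \in \cQ$ contain two edges from the same part, uniformly over the partition.
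\end{minipage}
\end{equation}

Let $\mathbb T(\beta)$ be the random tree in which each edge-node has a Poisson number of children with mean $k\beta$, all of them copy-nodes, and each copy-node has degree $k$. Its root is an edge-node with probability $1/(1+\beta)$, and a copy-node otherwise. A sequence of graphs \emph{converges locally} to $\mathbb T(\beta)$ if, for each fixed radius, the ball around a uniformly random node converges in distribution to the ball around the root.

\begin{lemma}\label{lem:local}
Asymptotically almost surely $G$ has $(1+o(1))N$ edges and $(\beta+o(1))N$ copies. Moreover, $\cI(G)$ converges locally to $\mathbb T(\beta)$ in probability.
\end{lemma}

\subsection{Matchings in the incidence graph}

By Hall's theorem, the number of copies missed by a maximum matching of $\cI(G)$ is the \emph{deficiency}
\[
 \dfc(G) := \max_{\cS}\big(|\cS|-|E(\cS)|\big),
\]
where $\cS$ ranges over all families of copies, including the empty one. We use the following case of a theorem of Bordenave, Lelarge and Salez.

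\begin{theorem}[{\cite[Theorem~3]{BLS}}]\label{thm:BLS}
Let $k \ge 3$. Suppose that a sequence of bipartite graphs, with $(1+o(1))N$ edge-nodes and $(\beta+o(1))N$ copy-nodes, converges locally to $\mathbb T(\beta)$. Then a maximum matching misses $(f_k(\beta)+o(1))N$ copy-nodes.
\end{theorem}

In the notation of~\cite{BLS} one takes $\phi^a(x) = x^k$ and $\phi^b(x) = e^{\lambda(x-1)}$ and substitutes $\xi = \lambda t$. The restriction $\xi \le \lambda$ is immaterial, as the expression defining $f_k$ decreases for $\xi>\lambda$. By passing to subsequences, the theorem also applies to convergence in probability. Hence a.a.s.
\begin{equation}\label{eq:def}
 \dfc(G) = (f_k(\beta)+o(1))N.
\end{equation}

\subsubsection*{Overview of the proofs}

In each non-rainbow copy, join two edges of the same colour. This defines a graph on the set $E(G)$. For the $1$-statement we show that this graph is always close to a forest. The non-rainbow copies then nearly satisfy Hall's condition, and about $\dfc(G)$ copies must be rainbow.

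For the $0$-statement, we match almost every copy to one of its edges, and that edge takes the colour of a disjoint edge of the same copy. The resulting colouring is proper as long as the chains along which colours travel are short, and we shorten them by deleting a few edges at random. The main difficulty is to handle the remaining $o(N)$ copies, over which we have no control. We show that \emph{every} family of $o(N)$ copies reduces to pieces of bounded size. The reduction, which removes copies having two disjoint private edges, and the copy-by-copy first moment count come from~\cite{BHHLM,NPSS}. There they are applied to all of $\Gnp$ with $c$ small, so that the count converges. In our range it does not, and the saving has to come from~\ref{P:mix}.

\section{Rainbow copies of $H$ in $\Gnp$}\label{sec:H}

\subsection{$1$-statement}

The first part of Theorem~\ref{thm:main} is trivial for $H = K_3$. For other $H$ it follows from Theorem~\ref{thm:count} and monotonicity, as $f_k(\beta)>0$ when $c>c_H$. So let $H \ne K_3$. The main step is the following.

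\begin{lemma}\label{lem:forest}
For each fixed $\eps>0$, a.a.s.\ the following holds. In every proper colouring of $G$, every family $\cC$ of good non-rainbow copies satisfies $|\cC| \le |E(\cC)|+\eps N$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:count} using Lemma~\ref{lem:forest}]
By~\eqref{eq:def}, it suffices to show that the minimum is $\dfc(G)+o(N)$. Let $\cS$ attain $\dfc(G)$. Given a proper colouring, let $\cC$ consist of the good non-rainbow members of $\cS$. By~\ref{P:bad} and the lemma, the number of rainbow copies is at least
\[
 |\cS|-|\cC|-o(N) \ge |\cS|-|E(\cS)|-\eps N-o(N).
\]
As $\eps$ is arbitrary, this is the lower bound.

For the upper bound, take a maximum matching of $\cI(G)$. For each good matched copy $F$, draw an arc from the edge matched with $F$ to an edge of $F$ disjoint from it. This gives a digraph on $E(G)$ with out-degrees at most $1$. As the copies are good, its cycles have length more than $w$. Deleting $O(N/w)$ arcs therefore leaves a forest directed towards its roots. Now delete the arcs whose tails have depth in the least popular residue class modulo $\lfloor w/2 \rfloor$. This removes $O(N/w)$ further arcs and leaves components of diameter at most $w$. Give each component its own colour. The colouring is proper by Observation~\ref{obs:path}, and no copy whose arc remains is rainbow.
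\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $K$ be a large constant. With probability $1-O(1/K)-o(1)$, the graph $G$ satisfies~\ref{P:mix}, $e(G) \le 2N$ and $\sum_a \deg(a)^2 \le KN$. Call such graphs \emph{tame}. Subgraphs of tame graphs are tame. As $K$ is arbitrary, it suffices to show that $G$ is tame and violates the lemma with probability $o(1)$.

A \emph{scheme} on a graph $G'$ is a family of copies in $G'$, with a pair of edges chosen in each member, such that each component of the multigraph on $E(G')$ formed by these pairs is a matching of $G'$. A scheme restricts to any subgraph of $G'$, by keeping the members that lie in that subgraph. A scheme \emph{threatens} a non-edge $g$ of $G'$ if $G'+g$ contains a copy through $g$, or two copies meeting exactly in $g$, whose union has two edges of $G'$ in the same component.

Such a union, with $g$ removed, is a copy of some $Q \in \cQ$ with $\mu_Q = O(1/p)$. Hence, by~\eqref{eq:matchings}, a scheme on a tame graph threatens only $o(n^2)$ pairs. Also, a tame graph has at most $KN$ copies, so it carries at most $k^{2KN}$ schemes.

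\begin{claim}\label{cl:Z}
There is $\gamma = \gamma(\eps,K)>0$ such that, if $G$ is tame and violates the lemma, then some scheme on $G-Z$ threatens all members of $Z$, for some $Z \subseteq E(G)$ of size $z := \lceil \gamma N \rceil$.
\end{claim}

\begin{proof}
Choose two edges of the same colour in each member of a violating family $\cC$. This is a scheme, since the colouring is proper, and its multigraph has cycle rank at least $|\cC|-|E(\cC)|>\eps N$. All schemes below are restrictions of this one.

Add an edge $g$ of $G$ to a subgraph $G'$. The cycle rank increases by at most $\deg(g)$. The members of $\cC$ through $g$ are good, so any two of them meet exactly in $g$. Suppose that $g$ is not threatened in $G'$. Then the edges other than $g$ of the members that have just appeared all lie in different components, and the new pairs create no cycle.

Give the edges independent uniform labels in $[0,1]$, and add them in increasing order. Put $\theta := \eps/(2K)$, and let $G_0$ consist of the edges with label at most $1-\theta$. Let $\pi_g$ be the probability that $g$ is threatened in $G_0-g$. Being threatened is preserved when other edges are added, so
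\[
 \eps N \le \sum_{g} \deg(g)(\theta+\pi_g) \le \frac{\eps N}{2}+\Big(KN\sum_g \pi_g\Big)^{1/2}.
\]
Thus $\sum_g \pi_g \ge \eps^2N/(4K)$. The graph $G_0-g$ is independent of the label of $g$. So the expected number of edges of $G-G_0$ that are threatened in $G_0$ is at least $\gamma N$, where $\gamma := \theta\eps^2/(4K)$. Fix an outcome with at least $z$ such edges, and let $Z$ consist of $z$ of them. They are still threatened in $G-Z \supseteq G_0$.
\end{proof}

For each tame $G'$ and each set $Z$ of $z$ non-edges, $\Pro[G = G' \cup Z] \le (2p)^z \Pro[G = G']$. Summing over $G'$, over its schemes and over $Z$, the probability that $G$ is tame and violates the lemma is at most
\[
 k^{2KN}\binom{o(n^2)}{z}(2p)^z \le k^{2KN}\left(\frac{o(n^2p)}{z}\right)^z = o(1). \qedhere
\]
\end{proof}

\subsection{$0$-statement}

Given a family of copies, an edge of a member is \emph{shared} if it lies in another member, and \emph{private} otherwise. The family is \emph{closed} if no member has two disjoint private edges. The next lemma holds for every value of $c$. It is proved in Section~\ref{sec:closed}.

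\begin{lemma}\label{lem:closed}
If $H$ is not special, then there is a constant $L_0$ such that the following holds for every $\delta = o(1)$. Asymptotically almost surely, each closed cluster in $G$ with at most $\delta N$ members has at most $L_0$ members.
\end{lemma}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main} using Lemma~\ref{lem:closed}]
Suppose first that $H$ is special. Then some $B$ satisfies $B \rainbow H$ and $m(B)<m_2(H)$. For $K_3$, take $B = K_3$. For $K_4$, take the join of a triangle and four independent vertices, which has density $15/7$ (see~\cite{KMPS}). For $K_{2,t}$, take $B = K_{2,3t-2}$: in a proper colouring, each of its $3t-2$ paths between the two centres shares a colour with at most two others, so some $t$ of them share no colours.

Fix $\eps>0$ with $\alpha+\eps<1/m(B)$. If $p \ge n^{-\alpha-\eps}$, then $\Gnp$ a.a.s.\ contains $B$. If $p \le n^{-\alpha-\eps}$, then the expected number of copies of a fixed union $U$ of a cluster is at most $n^{2-\alpha-\eps e(U)}$, since $\rho(U) \le 0$. So a.a.s.\ no such union has between $2/\eps$ and $2/\eps+k$ edges, and hence none has more. The maximal clusters are then of bounded size, and they can be coloured separately with disjoint palettes unless one of their unions $U$ satisfies $U \rainbow H$.

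\medskip
Now suppose that $H$ is not special. Fix $c<c'<c_H$, and let $G' \sim \mathbb G(n,c'n^{-\alpha})$. In this proof $N$, $\beta$, $L_0$ and the notion of a good copy refer to $G'$. We obtain $G \sim \Gnp$ from $G'$ by keeping each edge independently with a suitable probability, which is at most $c/c'$.

Let $\cB$ be the family of bad copies. Among the families of copies in $G'$ that contain $\cB$, let $\cS^*$ maximise $|\cS|-|E(\cS)|$. Call its members \emph{inner} and all other copies \emph{outer}. Outer copies are good.

\begin{claim}\label{cl:inner}
Asymptotically almost surely $|\cS^*| = o(N)$.
\end{claim}

\begin{proof}
Comparing $\cS^*$ with $\cB$ gives $|\cS^*|-|E(\cS^*)| \ge -k|\cB| = -o(N)$. Fix $\theta>0$ with $\beta+\theta<\beta_k$. Add $\lfloor \theta N \rfloor$ artificial copy-nodes to $\cI(G')$, each joined to an independent uniformly random set of $k$ edge-nodes. Each edge-node gains an asymptotically Poisson number of neighbours with mean $k\theta$, and these lead to uniformly random edge-nodes. So, by Lemma~\ref{lem:local}, the new graph converges locally to $\mathbb T(\beta+\theta)$, and by Theorem~\ref{thm:BLS} its deficiency is a.a.s.\ $o(N)$.

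If $|E(\cS^*)| \ge \gamma N$ for a fixed $\gamma>0$, then with probability $1-o(1)$ at least $\theta\gamma^kN/2$ artificial nodes have all their neighbours in $E(\cS^*)$. Together with $\cS^*$ they show that the deficiency is $\Omega(N)$. Hence a.a.s.\ $|E(\cS^*)| = o(N)$, and $|\cS^*| \le |E(\cS^*)|+\dfc(G') = o(N)$.
\end{proof}

By the choice of $\cS^*$, every family $\cS$ of outer copies satisfies $|E(\cS) \setminus E(\cS^*)| \ge |\cS|$. By Hall's theorem, we may choose in each outer copy an edge outside $E(\cS^*)$, its \emph{head}, so that all heads are distinct. By Observation~\ref{obs:H}, we may also choose in each outer copy two edges disjoint from its head. Draw an arc from the head to each of them, and let $D'$ be the resulting digraph on $E(G')$. All these choices are made before $G$ is sampled. Let $D$ be the digraph on $E(G)$ formed by the arcs of the outer copies contained in $G$. Put $R := \lceil 2\log_2\log n \rceil$.

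\begin{claim}\label{cl:sink}
Asymptotically almost surely, from each node of $D$ there is a directed path of length at most $R$ to a sink of $D$.
\end{claim}

\begin{proof}
Suppose that this fails for $a$. A node of $D$ that is not a sink keeps both of its arcs from $D'$. Hence $D'$ has $2^R$ directed walks of length $R$ from $a$, and all of them lie in $D$. These walks correspond to distinct non-backtracking walks in $\cI(G')$. The copies used by any two of them form a cluster of at most $2R \le w$ good copies, whose incidence graph is a tree. So the $2^R$ walks end at distinct edges, which are determined by $G'$ and $a$. All these edges are kept with probability at most $(c/c')^{\log^2 n} = o(n^{-2})$, and a union bound over $a$ completes the proof.
\end{proof}

Assume that both claims hold, and that Lemma~\ref{lem:closed} holds for $G'$ with $\delta N \ge |\cS^*|$. Put $L := hL_0$, and suppose that $G$ has no subgraph $B$ on at most $L$ vertices with $B \rainbow H$. We colour $G$ as follows.
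\begin{enumerate}[label=\bf(C\arabic*), ref=\rm(C\arabic*)]
\item\label{C:peel} Start with the family of inner copies contained in $G$. While some member has two disjoint edges that are private in the current family, give these two edges the same new colour and discard that member.
\item\label{C:blocks} The remaining family is closed, so each of its maximal clusters has at most $L_0$ members. Colour the union of each such cluster properly, with new colours and with no rainbow copy.
\item All edges coloured so far lie in $E(\cS^*)$, so they are sinks of $D$. Give each uncoloured sink a new colour.
\item\label{C:copy} Let each other node of $D$ select an out-neighbour that is closer to the set of sinks, and take the colour of that out-neighbour.
\end{enumerate}
No inner copy in $G$ is rainbow, by~\ref{C:peel} and~\ref{C:blocks}. No outer copy in $G$ is rainbow, by~\ref{C:copy}.

It remains to check that distinct edges $a$ and $b$ of the same colour are disjoint. This is clear if both are sinks. Otherwise, follow the selected arcs from $a$ and from $b$. Either the two paths meet, or they end at distinct sinks of the same colour. In the second case these sinks are joined in $\cI(G')$ by a path through at most $L_0$ inner copies, and that path contains no head. In both cases we obtain a path from $a$ to $b$ in $\cI(G')$ through at most $2R+L_0 \le w$ copies. It crosses at least one outer copy, and does so between two disjoint edges. By Observation~\ref{obs:path}, $a$ and $b$ are disjoint.
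\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
We use the standard results on the appearance of fixed subgraphs~\cite[Chapter~3]{JLR}. For $p = O(n^{-\alpha})$, a.a.s.\ no graph $B$ of bounded order with $m(B)>m_2(H)$ appears. With Theorem~\ref{thm:main}, this settles the case with no obstruction.

Otherwise, take $L$ from Theorem~\ref{thm:main} for $c = c_H/2$, and enlarge it so that some obstruction has at most $L$ vertices. Let $B$ minimise $m(B)$ among the obstructions on at most $L$ vertices. The property fails a.a.s.\ for $p = o(n^{-1/m(B)})$, so no obstruction at all has smaller density. It holds a.a.s.\ for $p = \omega(n^{-1/m(B)})$. For each fixed $\gamma>0$, it holds with probability bounded away from zero at $p = \gamma n^{-1/m(B)}$, so the threshold is not sharp.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:closed}}\label{sec:closed}

The private edges of a member $F$ of a closed family form a star or a triangle. In the latter case $\delta(H) \ge 3$ and $k \ge 8$. By Observation~\ref{obs:H}, it follows that
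\begin{equation}\label{eq:shared}
 \text{$F$ has at least three shared edges, and $F-x$ has a shared edge for each vertex $x$.}
\end{equation}

Let $\zeta := \min\{1/\tau,\kappa/5\}$, and let $A$ and $L_0$ be large constants, to be chosen at the end. Suppose that $G$ satisfies~\ref{P:ext}--\ref{P:deg} and contains a closed cluster $\cS$ with $s$ members, where $L_0<s \le \delta N$. Let $U$ be its union, and put
\[
 \sigma := \frac sN, \qquad \eta := \sigma^\zeta, \qquad \Delta := \frac{3\log(1/\sigma)}{\log A}.
\]
Since $n^{-2} \le \sigma \le \delta$, we have $\eta \to 0$, $\Delta \to \infty$ and $\eta^2np \ge n^{\kappa/6}$. If $H$ contains a triangle, then also $\eta np^2 \ge n^{\kappa/6}$, by~\eqref{eq:kappa}. All estimates below are uniform in $s$.

A \emph{hub} is a vertex of degree at least $\eta np$ in $U$. Let $X$ be the set of hubs. Then
\begin{equation}\label{eq:hubs}
 |X| \le \frac{2ks}{\eta np} = O(\sigma n/\eta) \qquad\text{and}\qquad e_G(X) = O(\eta s),
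\end{equation}
where the second bound follows from the first, \ref{P:edges} and $\sigma \le \eta^3$. Call a subgraph of $U$ \emph{rich} if it has at least two edges, has no isolated vertices, and is not a star centred at a hub.

\begin{claim}\label{cl:rich}
For each proper subgraph $J$ of $H$, there are $O(\eta s\mu_J)$ rich copies of $J$ in $U$.
\end{claim}

\begin{proof}
If $J$ has two disjoint edges, apply~\ref{P:mix} with $Y = E(U)$. If $J$ is a star with $j \ge 2$ edges, then $\mu_J = (np)^{j-1}$, and the count is at most $\sum_{x \notin X} d_U(x)^j \le 2ks(\eta np)^{j-1}$.

The remaining case is $J = K_3$, where $\mu_J = np^2$. By~\ref{P:edges}, a vertex $x \notin X$ lies in $O(d_U(x)(\eta np^2+\log n)) = O(d_U(x)\eta\mu_J)$ triangles of $U$. By~\ref{P:ext} and~\eqref{eq:hubs}, there are $O(\eta s\mu_J)$ triangles inside $X$.
\end{proof}

Call an edge \emph{heavy} if it lies in more than $\sqrt\eta\,\mu_J$ rich copies of some $J \subsetneq H$. By Claim~\ref{cl:rich}, there are $O(\sqrt\eta\,s)$ heavy edges. Call a member of $\cS$ \emph{exceptional} if it contains a heavy edge, an edge joining two hubs, or an edge $a$ with $\deg(a)>\Delta$. By~\ref{P:deg}, at most $A^{-\Delta}N/\delta \le \sigma s$ members are of the last kind. Hence
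\begin{equation}\label{eq:exc}
 \text{the number of exceptional members is at most } \sigma s+O(\sqrt\eta\,\Delta s) = o(s/\Delta).
\end{equation}

We now add the members of $\cS$ one at a time, starting from any one of them. The \emph{trace} of an unused member is the graph formed by those of its edges that lie in the current union. Once a trace is rich, it stays rich. Each later step is of one of two kinds.
\begin{description}
\item[Urgent steps.] If some unused member has a rich trace, add one whose trace became rich earliest. The \emph{anchor} of the step is an edge of this member that was introduced when its trace became rich.
\item[Calm steps.] Otherwise, add an unused member that contains an edge introduced as early as possible. That edge is the anchor. The trace is a single edge or a star centred at a hub.
\end{description}
Idle steps are urgent. A step is \emph{profitable} if it is urgent, not idle, and has an anchor that is not heavy, or if it is calm and the added member has a hub outside its trace.

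\begin{claim}\label{cl:profit}
There is $\gamma>0$, depending only on $k$, such that at least $q := \gamma\max\{s/\Delta,\sqrt s\}$ steps are profitable, provided that $L_0$ and $n$ are large.
\end{claim}

\begin{proof}
Call an edge \emph{ordinary} if it is shared and contains no hub. The \emph{balance} of a step is the number of ordinary edges it introduces minus the number of ordinary edges in its trace. Each ordinary edge is introduced once and lies in at least one trace. So the balances have sum at most $0$, and each is at least $-k$.

Consider a calm step that is not profitable and adds a non-exceptional member $F$. If $F$ has no hub, then its trace is a single edge, and the balance is at least $2-1$ by~\eqref{eq:shared}. Otherwise all hubs of $F$ lie in its trace. As no two of them are adjacent in $F$, there is exactly one hub $x$, and every edge of the trace contains $x$. By~\eqref{eq:shared}, the balance is again at least $1$. It follows that at least $s/(k+1)$ steps are not of this form.

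Let $u$ be the number of urgent steps that are not idle, and let $u'$ be the number of profitable calm steps. Consider an idle step that adds a member $F$ which is neither tangled nor exceptional. The trace of $F$ grew by at most one edge at a time. It was rich by the time it had $k-2$ edges, since every star in $H$ misses at least three edges. Thus the last two edges of $F$ to appear are among the at most $ku$ edges introduced in urgent steps. These two edges determine $F$, and each of them lies in at most $\Delta$ copies. So there are at most $\min\{ku\Delta,(ku)^2\}$ such idle steps.

By~\ref{P:tangled} and~\eqref{eq:exc}, the first step and the steps adding tangled or exceptional members number at most $s/(2k+2)$ when $L_0$ and $n$ are large. Therefore
\[
 u+u'+\min\{ku\Delta,(ku)^2\} \ge \frac{s}{2k+2}.
\]
This gives $u+u' \ge 2\gamma\max\{s/\Delta,\sqrt s\}$ for some $\gamma = \gamma(k)>0$. By~\eqref{eq:exc}, all but $o(s/\Delta)$ of these $u+u'$ steps are profitable.
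\end{proof}

We finish with a first moment count. Fix $s$. We record $X$ and the sequence of members added in non-idle steps. For each of these steps we also record its kind, its anchor, and whether it is profitable.

Since $|X| = O(sn^{-\kappa/6})$, there are at most $2^s$ choices for $X$. An anchor is specified by the index of the step that introduced it and by one of the $k$ edges of that step. This index is non-decreasing along the urgent steps, and also along the calm steps. So there are $2^{O(s)}$ ways to specify the kinds, the anchors and the profitable steps.

The probability that $U \subseteq G$ is a product with one factor $p$ for each edge introduced. We sum it over the sequences of members, one step at a time. We need only consider sequences in which every partial union satisfies~\ref{P:ext}, and in which the anchor of each profitable urgent step lies in at most $\sqrt\eta\,\mu_J$ rich copies of each $J \subsetneq H$ in the current union.

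The first step contributes $O(N)$. In a later step with trace isomorphic to $J \subsetneq H$, there are $O(\mu_J)$ choices for the trace, since it contains the anchor. There are then $O(n^{h-v(J)})$ choices for the member, and it has $k-e(J)$ new edges. So the step contributes
\[
 O\big(\mu_J\,n^{h-v(J)}p^{k-e(J)}\big) = O(\mu_H) = O(1).
\]
A profitable urgent step contributes only $O(\sqrt\eta)$, as there are fewer choices for the trace. A profitable calm step contributes $O(|X|/n) = O(\sqrt\eta)$, as one of the vertices outside the trace is a hub.

Hence the probability that $G$ satisfies~\ref{P:ext}--\ref{P:deg} and contains a closed cluster with $s$ members is at most $NC^s\eta^{q/2}$, where $C \ge 1$ does not depend on $A$ or $L_0$.

If $s \ge \log n$, we use $q \ge \gamma s/\Delta$, which gives $\eta^{q/2} \le A^{-\zeta\gamma s/6}$. For large $A$ the probability is then at most $Ne^{-3s}$. If $L_0<s<\log n$, then $\sigma \le 1/n$, and we use $q \ge \gamma\sqrt{L_0}$. The probability is then at most $n^{2+\log C-\zeta\gamma\sqrt{L_0}/2}$, which is at most $1/n$ for large $L_0$. The sum of these bounds over $s$ is $o(1)$, and the lemma follows. \qed

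\section{Rainbow copies of $K_\ell$ in perturbed graphs}\label{sec:perturbed}

We now prove Theorem~\ref{thm:perturbed}. Here $H = K_r$ and $\alpha = 2/(r+1)$. By monotonicity we may take $p = c(n/s)^{-\alpha}$ with $c \ne c_{K_r}$ fixed. As before, $G \sim \Gnp$ and $N = \binom n2p$.

\subsection{$1$-statement}

Let $c>c_{K_r}$, and let $S \in \sG_{d,n}$ be the seed. Fix $j \in \{r-1,r\}$ and $t \in \{s,s+1\}$, and put $M := N\mu_{K_j}$. A \emph{frame} is a $t$-tuple of vertex-disjoint copies of $K_j$ in $G$. It is \emph{full} if $S$ contains all pairs between distinct cliques of the tuple, in which case it spans a $K_{jt}$. The following claim plays the role of the compatible sets in~\cite{small}.

\begin{claim}\label{cl:frames}
Asymptotically almost surely, in every proper colouring of $S \cup G$, only $o(M^t)$ full frames span two edges of the same colour that do not lie in a common clique of the frame.
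\end{claim}

\begin{proof}
By~\ref{P:ext} and Lemma~\ref{lem:local}, $G$ has $O(M)$ copies of $K_j$, and any $O(n)$ pairs of vertices lie in only $o(M)$ of them. In particular, any one vertex lies in $o(M)$ of them. Let $a$ and $b$ be the two edges.

Suppose first that one of them, say $b$, meets a clique $K$ of the frame that $a$ does not meet. Fix the other cliques and the edge $a$. If $b$ lies in $K$, then $K$ contains one of the fewer than $n$ edges with the colour of $a$. If not, then one end of $b$ is in a fixed clique, which leaves $O(1)$ possibilities for its end in $K$.

Otherwise $a = xy$ and $b = x'y'$, where $x,x'$ lie in a clique $K$ and $y,y'$ lie in another. Fix all cliques except $K$, and fix $y$ and $y'$. Then $x$ determines $x'$, so $K$ contains one of $n$ pairs. In every case there are $o(M)$ choices for $K$.
\end{proof}

By passing to a subsequence, we may assume that one of the following cases holds for all $n$.

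\subsubsection*{Case 1. $S$ has $o(n^{s+1})$ copies of $K_{s+1}$}

By the removal lemma~\cite{CF} and the stability theorem~\cite{Sim}, $S$ differs in $o(n^2)$ edges from a balanced complete $s$-partite graph, with parts $V_1,\dots,V_s$ say. Take $j=r$ and $t=s$, so that $M = \Theta(N)$. By Theorem~\ref{thm:count} and monotonicity, a.a.s.\ every proper colouring has $\Omega(M)$ rainbow copies of $K_r$ in each $G[V_i]$. This gives $\Omega(M^s)$ frames with one rainbow clique in each part.

The expected number of frames that have one clique in each part and are not full is $o(n^{rs}p^{s\binom r2}) = o(M^s)$. By Markov's inequality and Claim~\ref{cl:frames}, a.a.s.\ every proper colouring has a rainbow $K_{rs}$, and $rs \ge \ell$.

\subsubsection*{Case 2. $S$ has $\Omega(n^{s+1})$ copies of $K_{s+1}$}

Take $j=r-1$ and $t=s+1$. By supersaturation~\cite{ES}, $S$ has $\Omega(n^{jt})$ copies of the complete $t$-partite graph with parts of size $j$. The expected number of copies in $G$ of each non-empty subgraph of a disjoint union of $t$ copies of $K_j$ tends to infinity. So, by Chebyshev's inequality, there are a.a.s.\ $\Omega(M^t)$ full frames.

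Since $K_{r-1} \in \cQ$, by~\eqref{eq:matchings} only $o(M)$ copies of $K_{r-1}$ in $G$ fail to be rainbow, in any proper colouring. By Claim~\ref{cl:frames}, some full frame spans a rainbow clique. It has $(r-1)(s+1) \ge rs \ge \ell$ vertices, because $r \ge s+1$.

\subsection{$0$-statement}

Let $c<c_{K_r}$, and let $S \in \sG_{d,n}$ be the balanced complete $s$-partite graph. As $r \ge 19$, the clique $K_r$ has no obstruction~\cite{NPSS}. By Corollary~\ref{cor:sharp}, a.a.s.\ the random edges inside each part can be properly coloured with no rainbow $K_r$. Use disjoint palettes for the parts, and give each edge of $S$ a new colour. Every $K_\ell$ has at least $r$ vertices in some part, so it is not rainbow. \qed

\appendix

\section{Copies of small graphs in $\Gnp$}\label{sec:app}

For graphs $F,O \subseteq K_n$, the \emph{weight} of $F$ over $O$ is $p^{|E(F) \setminus E(O)|}$. Let $Q \in \cQ \cup \{H\}$ and $a \in E(O)$. The copies $F$ of $Q$ that contain $a$ and satisfy $F \cap O \cong J$ have total weight
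\begin{equation}\label{eq:step}
 O\big(v(O)^{v(J)-2}\,\mu_Q/\mu_J\big).
\end{equation}

We use high moments as follows. Consider a finite multiset of graphs of bounded order, each containing a fixed edge $a$, and let $Z$ count those contained in $G+a$. Suppose that their total weight is at most $\Lambda$ over every graph $O$ that contains $a$ and has at most $\log^2 n$ vertices. Expanding $Z^j$ with $j = \lceil 3\log n \rceil$, and summing over one factor at a time, gives $\Ex Z^j \le \Lambda^j$. Hence
\begin{equation}\label{eq:moment}
 \Pro[Z>e\Lambda] \le n^{-3}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:props}]
Property~\ref{P:ext} is a weak form of Spencer's results on counting extensions~\cite{Spencer}. It follows from~\eqref{eq:kappa}, \eqref{eq:step} and~\eqref{eq:moment}, with $\Lambda = O(\mu_Q)$ for $Q \in \cQ$ and $\Lambda = (\log n)^{O(1)}$ for $H$. Property~\ref{P:edges} follows from Chernoff's bound and a union bound over the sets of each size.

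\medskip\noindent\emph{Property~\ref{P:mix}.} We use the trace method, in the spirit of the norm bounds for graph matrices in~\cite{AMP}. Put $j := \lceil 3/\kappa \rceil$, and let $\tau$ be an even integer larger than $j(2h+1)+1$. Note that $v(Q) \le 2h$ for all $Q \in \cQ$.

Let $W$ be the symmetric matrix indexed by $E(G)$ in which $W(a,b)$ is the number of copies of $Q$ containing $a$ and $b$ if these edges are disjoint, and is $0$ otherwise. Then $W^\tau(a,a)$ counts \emph{necklaces}, that is, sequences $a_0,Q_1,a_1,\dots,Q_\tau,a_\tau$ with $a_0 = a_\tau = a$, in which $a_{i-1}$ and $a_i$ are disjoint edges of a copy $Q_i$ of $Q$. We claim that the necklaces in $K_n$ have total weight $O(\mu_Q^\tau/N)$ over any $O$ as above.

Call step $i$ \emph{regular} if $Q_i$ meets $O \cup Q_1 \cup \dots \cup Q_{i-1}$ exactly in $a_{i-1}$. By~\eqref{eq:kappa} and~\eqref{eq:step}, given the earlier steps, the regular choices have total weight $O(\mu_Q)$ and the irregular ones have total weight $n^{-\kappa+o(1)}\mu_Q$. So the necklaces with at least $j$ irregular steps have total weight at most $n^{-3+o(1)}\mu_Q^\tau$.

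In any other necklace, the choice of $\tau$ gives a regular step $i<\tau$ none of whose new vertices lies in an irregular step. A regular step contains only one old edge, and the next edge it passes on consists of new vertices. It follows that the edges of $Q_i$ other than $a_{i-1}$ and $a_i$ lie neither in $O$ nor in any other step. Now choose $Q_1,\dots,Q_{i-1}$ starting from $a_0$, and then $Q_\tau,\dots,Q_{i+1}$ starting from $a_\tau$. Each of these steps contributes $O(\mu_Q)$. Choose $Q_i$ last. Its disjoint edges $a_{i-1}$ and $a_i$ are known, so it contributes $O(n^{v(Q)-4}p^{e(Q)-2}) = O(\mu_Q/N)$. This proves the claim.

By~\eqref{eq:moment}, a.a.s.\ $W^\tau(a,a) = O(\mu_Q^\tau/N)$ for all $a$. Let $W_Y$ be the principal submatrix on $Y$. The number of copies in~\ref{P:mix} is at most the sum of its entries, which is at most
\[
 |Y|\,\|W_Y\| \le |Y|\,(\tr W_Y^\tau)^{1/\tau} \le |Y|\Big(\sum_{a \in Y} W^\tau(a,a)\Big)^{1/\tau} = O\big((|Y|/N)^{1/\tau}|Y|\mu_Q\big).
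\]

\medskip\noindent\emph{Property~\ref{P:bad}.} Build a cluster one member at a time, applying~\eqref{eq:modular} and~\eqref{eq:step} at each step. This shows that, for $x \ge 0$, the expected number of clusters with $t$ members whose union has $\rho \le -x$ is at most $N(Ct)^{ht}n^{-x}$, for some constant $C$. Taking $t \le 2$ and $x=0$ gives the bound on $\Ex\sum_a \deg(a)^2$. For $t \le w$ we have $(Ct)^{ht} = n^{o(1)}$. Taking $x = \kappa$ now gives~\ref{P:bad}. Taking $x=2$ shows that a.a.s.
\begin{equation}\label{eq:two}
 \text{the union of each cluster with at most $w$ members has } \rho>-2.
\end{equation}

\medskip\noindent\emph{Property~\ref{P:tangled}.} By cutting up a walk around a spanning tree, any cluster with $s$ members can be covered by $O(1+s/w)$ clusters with at most $w/2$ members each. So it suffices to show that a cluster $\cS$ with at most $w/2$ members has $O(1)$ tangled members.

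Start with a single edge of a member, and grow a graph $U$ until it contains all members. If some tangled member $F \not\subseteq U$ shares an edge with $U$, make a \emph{double step}: add $F$, and then add a copy $F'$ that shares at least two edges with $F$. Otherwise, add any member that shares an edge with $U$ and is not contained in it. Such a member is not tangled.

Each double step decreases $\rho$ by at least $\kappa$. Indeed, if $F$ is added cleanly, then $F'$ is costly by Observation~\ref{obs:clean}. By~\eqref{eq:two}, there are fewer than $2/\kappa$ double steps. Once a tangled member has an edge in $U$, only double steps occur until it is contained in $U$. So all but at most one of its edges are introduced in double steps. Hence all tangled members lie within a set of at most $4h/\kappa$ vertices, and there are $O(1)$ of them.

\medskip\noindent\emph{Property~\ref{P:deg}.} By the previous argument, a.a.s.\ each edge lies in $O(1)$ tangled copies. The other copies through an edge $a$ pairwise share no further edge. So, given $a \in E(G)$, there are at least $j$ of them with probability at most $\lambda^j/j!$. The sum in~\ref{P:deg} is thus a.a.s.\ bounded by a random variable whose mean is at most a constant, depending on $A$, times $N$. Markov's inequality completes the proof.
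\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $T$ be a possible ball of radius $2R$ in $\mathbb T(\beta)$ around an edge-node. Suppose that it has $t$ copy-nodes, and $u$ edge-nodes at depth less than $2R$. Put $\chi := ((k-1)!)^t/\aut(T)$, where automorphisms fix the root. Given that the root is an edge-node, the ball is isomorphic to $T$ with probability $\chi\lambda^te^{-\lambda u}$.

In $K_n$ there are $(1+o(1))\binom n2\chi(\lambda p^{1-k})^t$ rooted tree-like clusters with incidence tree $T$ (a single edge if $t=0$). The union $U$ of each is present with probability $p^{1+(k-1)t}$. Condition on $U \subseteq G$. The cluster is the ball around its root if and only if no further copy contains one of $u$ specified edges.

No further copy lies in $U$. By~\eqref{eq:step}, the costly ones have total weight $o(1)$, while the clean ones have total weight $\lambda u+o(1)$. If two clean ones share an edge outside $U$, then the second is costly after the first, by Observation~\ref{obs:clean}. So such pairs have total weight $o(1)$. By the inequalities of Harris and Janson~\cite[Section~2.2]{JLR}, the conditional probability that no further copy appears tends to $e^{-\lambda u}$. Hence the expected number of edges whose ball is a tree-like cluster of shape $T$ is $(\chi\lambda^te^{-\lambda u}+o(1))N$.

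The same computation applies to two vertex-disjoint clusters, and pairs of clusters that share a vertex contribute $O(N^2/n)$ to the second moment. So this count is concentrated, by Chebyshev's inequality. Balls of odd radius around copy-nodes are treated in the same way. Finally, the limiting proportions sum to $1$, and the expected numbers of edges and copies are $N$ and $(\beta+o(1))N$. By Markov's inequality, the nodes not accounted for are negligible, and the lemma follows.
\end{proof}

\end{document}
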